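# Ordering and inversion of displacement memory in regular black hole spacetimes

Claude

*Autonomous unpublished manuscript*

**Abstract.** The displacement memory left by a wave pulse near a regular black hole has so far been studied numerically, for one pulse shape and selected orbits. We treat it analytically, in the strong field. For the Bondi-Sachs type pulse used in earlier work, we obtain the memory of nearly radial geodesics for any pulse shape and to all orders in the amplitude. For receding particles and for circular orbits, we prove that the memory decreases with the regularisation parameter $g$, and that it is largest for Schwarzschild, smaller for Hayward and smaller still for Bardeen. For infalling particles the order can reverse. We then replace the model pulse by axial waves that solve the linearised Einstein equations, find their memory in closed form, and prove the same ordering. Finally, we show that the memory determines the entire exterior metric, through an explicit inversion formula.

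## I. Introduction and summary

Gravitational waves give access to the geometry close to compact objects. One of their predicted effects is memory, a lasting change in the relative motion of test particles. It was found in linear theory by Zel'dovich and Polnarev [1], studied further by Braginsky and Grishchuk [2], and extended to the nonlinear theory by Christodoulou [3]. It now belongs to a larger class of persistent observables [4]. These are understood in detail for plane waves [5] and at leading order in $1/r$ near null infinity [6]. Recent work has placed memory within black hole perturbation theory [7] and has examined it on the horizon [8].

Less is known about particles at a finite distance from a compact object. One approach inserts a pulse into a static metric and integrates the geodesics numerically. It has been applied to wormholes [9] and to several other static geometries [10, 11].

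Acharyya and Kar [12] applied it to regular black holes, in which a smooth core of size $g$ replaces the singularity. For a sech-squared pulse, they found that the memory decreases with $g$ and is larger for Hayward than for Bardeen. They suggested that it could distinguish regular from singular black holes. Three questions remain. Do these trends hold beyond the computed examples? Do they hold for waves that satisfy the field equations, which the model pulse does not? How much of the geometry does the memory determine?

We answer these questions as follows.

- For nearly radial receding particles, the trends hold for every non-negative pulse, without any expansion in its amplitude. They can reverse for infalling particles (Result 1).
- For circular orbits, the first-order memory has a closed form and follows the same trends (Result 2).
- The trends also hold for axisymmetric odd-parity solutions of the linearised Einstein equations (Result 3).
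- The memory fixes the metric function everywhere outside the horizon, and is independent of the interior (Results 4 and 5).

The tools are standard: comparison arguments for differential equations, first-order Hamiltonian perturbation theory and progressing wave expansions. To our knowledge, the ordering and inversion results are new.

We use geometrised units. Section II describes the backgrounds and the pulses, and Section III defines the observables. Section IV treats geodesic separation and Section V geodesic deviation. Section VI concludes. Two appendices contain the supporting estimates.

## II. Regular black holes with and without a pulse

The backgrounds have the line element

$$ds^2=-f(r)\,dt^2+\frac{dr^2}{f(r)}+r^2(d\theta^2+\sin^2\theta\,d\phi^2),\tag{1}$$

with outer horizon $r_+$. We consider the two families studied in [12]. The first is that of Neves and Saa [13],

$$f=1-\frac{2m(r)}{r},\qquad m(r)=\frac{M}{[1+(g/r)^b]^{3/b}},\qquad b\ge2 .\tag{2}$$

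It contains Schwarzschild ($g=0$), Bardeen ($b=2$) [14] and Hayward ($b=3$) [15]. The second is [16]

$$f=1-\frac{b_0^2r^2}{(r^2+g^2)^2}.\tag{3}$$

With a prime on a function of $r$ denoting $d/dr$, define

$$\mathcal T=-f'',\qquad n=-\frac{rf''}{f'},\qquad \chi=\frac{rf'}{f}.\tag{4}$$

Take two distinct metrics from one family, with the same $M$ or $b_0$. We call background 1 *stronger* than background 2 if $g_1\le g_2$ and, in the family (2), $b_1\ge b_2$. Thus Schwarzschild is stronger than Hayward, which is stronger than Bardeen with the same $g$. Appendix A proves two facts.

- **(a)** Each $f$ is increasing outside its horizon, and $f_1<f_2<1$ at every $r>0$.
- **(b)** For $r\ge4g_2$ one has $f_1'>f_2'>0$, $\mathcal T_1>\mathcal T_2>0$ and $n_1>n_2>0$, and $\mathcal T_1$ decreases with $r$.

### A. The model pulse

Let $u=t-r_*$, where $dr_*/dr=1/f$. The metric used in [9, 12] has the form

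$$ds^2=-f\,du^2-2\,du\,dr+(r^2+rH(u))\,d\theta^2+(r^2-rH(u))\sin^2\theta\,d\phi^2 .\tag{5}$$

The usual profile is $H=A\,\mathrm{sech}^2[w(u-u_0)]$. We allow any smooth $H$ with $|H|<r$ along the trajectories. The metric (5) needs additional matter, with stresses that diverge on the axis [12]. We therefore also consider a pulse that needs none.

### B. An axial gravitational wave

For $l\ge2$, an axisymmetric odd-parity perturbation in Regge-Wheeler gauge [17] is the first-order part of

$$ds^2=-f\,dt^2+\frac{dr^2}{f}+r^2d\theta^2+r^2\sin^2\theta\,(d\phi-\omega_t\,dt-\omega_r\,dr)^2,\qquad \omega_a=\frac{k_a(t,r)}{r^2}P_l'(\cos\theta).\tag{6}$$

Here $P_l'$ is the derivative of the Legendre polynomial. The background is sourced by an anisotropic fluid. We adopt the standard closure in which the fluid has no independent odd-parity perturbation [18]. That is, $\delta T_{a\phi}=p_\perp\,\delta g_{a\phi}$ for $a=t,r$, where $p_\perp$ is the tangential pressure, and the other components are unchanged. For Schwarzschild this is a vacuum perturbation.

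With $\mu^2=(l-1)(l+2)$ and $\nabla$ the connection on the $(t,r)$ plane, the linearised Einstein equations are [19]

$$\nabla^ak_a=0,\qquad \nabla^b\!\left[r^4\left(\nabla_b\frac{k_a}{r^2}-\nabla_a\frac{k_b}{r^2}\right)\right]=\mu^2k_a .\tag{7}$$

Put

$$k_t=f\,\partial_r(r\Psi),\qquad k_r=\frac rf\,\partial_t\Psi .\tag{8}$$

The first equation in (7) then holds identically. The second holds if $r^4[\partial_r(k_t/r^2)-\partial_t(k_r/r^2)]=\mu^2r\Psi$, which is the known master equation [18]

$$(\partial_{r_*}^2-\partial_t^2)\Psi=fU\Psi,\qquad U=\frac{\mu^2+2f-rf'}{r^2}.\tag{9}$$

Let $S(u)$ be any smooth pulse that is integrable together with all its derivatives, for example a sech-squared. Appendix B constructs the outgoing solution of (9) whose waveform at future null infinity is $\Psi\to d^lS/du^l$. Like the model pulse, it emerges from the inner region.

The appendix also shows that $\int k_t\,dt=-\mathcal S\,Y(r)$. Here $\mathcal S=(l-1)(2l-1)!!\int S\,du$, and $Y$ is the decaying static solution,

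$$r^2Y''=\left(2+\frac{\mu^2}{f}\right)Y,\qquad r^lY\to1\quad(r\to\infty).\tag{10}$$

Hence

$$\bar\omega(r,\theta)\equiv\int_{-\infty}^{\infty}\omega_t\,dt=-\mathcal S\,P_l'(\cos\theta)\,\frac{Y(r)}{r^2}.\tag{11}$$

All backscattering by the curvature is included in this formula. Static perturbations of these backgrounds are also used in the study of tidal response [20], where one needs the solution regular on the horizon.

## III. Our approach to the memory effect

Geodesics drift apart even without a pulse, at a rate that depends on $g$. We remove this drift as follows.

- For any quantity $X$, we write $\delta X$ for its value with the pulse minus its value without it. The initial data and the final time are the same in both cases.
- The metric (5) leaves radial geodesics unchanged. So $\delta r$ and $\delta\phi$ of a particle are the memory in its separation from a radial companion. For any other pair, one subtracts the two individual shifts.
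- When comparing backgrounds, we keep the pulse fixed, meaning $H(u)$ or $S(u)$.
- Nearly radial particles are compared at the same energy $E$ and the same areal radius $r_f$ at the readout time $u_f$. Circular orbits are compared at the same areal radius.

The last item is a choice, and Result 1 shows that the ordering depends on the state of motion. The comparison in [12] is different: it fixes the initial $r$ and $dr/du$ and follows the total separation.

## IV. Geodesic separation and displacement memory

In the equatorial plane of (5), $d\phi/d\tau=L/(r^2-rH)$ with $L$ constant. Define

$$D=\frac{d\tau}{du},\qquad G=\frac1{r^2-rH}-\frac1{r^2}=\sum_{j\ge1}\frac{H^j}{r^{j+2}},\qquad N=1+L^2\left(\frac1{r^2}+G\right).\tag{12}$$

A subscript $r$ on $G$ or $N$ denotes a partial derivative. The Euler-Lagrange equation for $r$ is $\ddot u=(f'\dot u^2+N_r)/2$, where a dot is $d/d\tau$. Together with the normalisation of the four-velocity, it gives

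$$\frac{dr}{du}=\frac{ND^2-f}{2},\qquad \frac{dD}{du}=-\frac D2\left(f'+N_rD^2\right),\qquad \frac{d\phi}{du}=LD\left(\frac1{r^2}+G\right).\tag{13}$$

The energy is $E=-p_u=(f+ND^2)/(2D)$. For $L=0$ the pulse drops out and $E$ is constant. Writing $v=dr/d\tau$, we then have

$$v^2=E^2-f,\qquad D=E+v,\qquad \frac{dr}{du}=vD,\qquad \frac{dD}{du}=\frac{dv}{du}=-\frac{f'D}{2}.\tag{14}$$

These imply $d^2r/du^2=-\frac12f'(f+3\,dr/du)$. The corresponding term in Eq. (27) of [12], as printed, has an extra factor of $f$, so we do not use the numerical values given there.

Now release two particles from one event at $u=u_i$ with the same $D$, one radially and one with angular momentum $L$. The equations for $r$ and $D$ are smooth in $L^2$. On a finite interval $[u_i,u_f]$, therefore,

$$\delta\phi=L\,\mathcal M+O(L^3),\qquad \delta r=L^2D\zeta+O(L^4),\qquad \delta D=L^2D\eta+O(L^4).\tag{15}$$

All coefficients are evaluated on the radial geodesic (14). The third equation in (13) gives

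$$\mathcal M=\int_{u_i}^{u_f}GD\,du=\int\frac{H\,d\tau}{r^2(r-H)} .\tag{16}$$

Linearising the first two, and using $dD/du=-f'D/2$, gives

$$\frac{d\zeta}{du}=D\left(\eta+\frac G2\right),\qquad \frac{d\eta}{du}=\frac12\left(\mathcal TD\zeta-G_rD^2\right),\qquad \zeta(u_i)=\eta(u_i)=0 .\tag{17}$$

This system can be integrated. Set $W=f'\zeta/2+v\eta$. The terms containing $\zeta$ and $\eta$ cancel in $dW/du$, and $v\,d\zeta/du-\zeta\,dv/du=D(W+vG/2)$. Hence

$$W(u)=\frac14\int_{u_i}^{u}\left(f'G-2vDG_r\right)D\,du,\qquad \mathcal R\equiv(D\zeta)_{u_f}=(vD)_{u_f}\int_{u_i}^{u_f}\left(\frac W{v^2}+\frac G{2v}\right)D\,du,\tag{18}$$

where the second formula requires $v\ne0$. The energy shift is $\delta E=L^2(W+GD/2)+O(L^4)$.

Once the pulse has passed, $\mathcal M$ and $\mathcal R$ are the azimuthal and radial displacement memories, and $W$ is the energy, or velocity, memory. They are exact in $H$. This suits the regime considered in [12], where $L$ is small and $A$ is of order $M$.

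### A. Flat background

Take $f=1$, a reference particle at rest at $r=R$, and the sech-squared pulse over all $u$. Then $D=1$. The substitution $y=\tanh[w(u-u_0)]$ gives, for $0<A<R$,

$$\mathcal M=\frac{1}{wR^2}\int_{-1}^{1}\frac{A\,dy}{R-A+Ay^2}=\frac{2\alpha\tan\alpha}{wR^2},\qquad \sin^2\alpha=\frac AR .\tag{19}$$

By (17), the pulse also leaves an outward velocity $-\frac12L^2\,\partial\mathcal M/\partial R$ at leading order in $L$.

### B. Analysis for the Bardeen and Hayward spacetimes

We treat the whole family (2) at once. Let $H\ge0$, with $H$ not identically zero on $[u_i,u_f]$. The series in (12) shows that $G$ and $-G_r$ are non-negative, non-increasing in $r$ and increasing in $H$. Let background 1 be stronger than background 2, and let $r_1(u)$ and $r_2(u)$ be radial geodesics outside the respective horizons, with the same $E$ and $r_f$.

*Receding particles* ($v>0$). Wherever $r_1=r_2$, fact (a) and Eq. (14) give $dr_1/du>dr_2/du$. So $r_1-r_2$ can cross zero only upwards. It vanishes at $u_f$, and hence $r_1<r_2$ for $u<u_f$. Using (a) again, $f_1(r_1)\le f_1(r_2)<f_2(r_2)$. At each $u$, therefore,

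$$v_1>v_2,\qquad D_1>D_2,\qquad G(r_1)\ge G(r_2),\qquad -G_r(r_1)\ge-G_r(r_2).\tag{20}$$

Equation (16) now gives $\mathcal M_1>\mathcal M_2>0$.

Suppose also that both trajectories lie in $r\ge4g_2$. Fact (b) gives $f_1'(r_1)>f_2'(r_2)>0$ and $\mathcal T_1(r_1)>\mathcal T_2(r_2)>0$. The first of these, with (18) and (20), gives $W_1>W_2>0$ at $u_f$.

The second shows that every coefficient and source in (17) is non-negative, and is at least as large in background 1. The Picard iterates, started from zero, inherit both properties. Hence $\zeta_1\ge\zeta_2>0$ at $u_f$, and $\mathcal R_1>\mathcal R_2>0$. The same argument applies when $H$ is increased in a fixed background.

*Infalling particles.* Take $E=1$ and $r_f\ge8M$. Then $v=-c$ with $c=\sqrt{2m/r}\le1/2$, and $dr/du=-c(1-c)$. At equal radii $c_1>c_2$, and $c(1-c)$ increases on $[0,1/2]$. The crossing argument now gives $r_1>r_2$ for $u<u_f$.

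Since $m'\ge0$, the function $D=1-c$ satisfies $rD'/D\le c/[2(1-c)]\le1/2$. So $D/r^3$ decreases with $r$, while $r^3G$ is non-increasing. Wherever $H>0$ it follows that

$$G(r_1)D_1(r_1)\le G(r_2)D_1(r_2)<G(r_2)D_2(r_2),$$

and hence $\mathcal M_1<\mathcal M_2$.

**Result 1.** For every non-negative pulse, of any width and of any height below $r$:

- For receding particles, $\mathcal M$ is positive, decreases strictly with $g$ and increases strictly with $b$ (for $g>0$). This holds arbitrarily close to the horizon.
- On $r\ge4g$, the same is true of $\mathcal R$ and $W$. All three increase with the pulse height.
- For particles falling from rest at infinity and read out at $r_f\ge8M$, the ordering of $\mathcal M$ in $g$ and $b$ is reversed. Schwarzschild then has the smallest azimuthal memory.

The inequalities are strict, so by (15) they hold for the actual shifts at all sufficiently small $L\neq0$. The reversal has a simple origin. A stronger field increases $|v|$, which lengthens the proper time $(E+v)\,du$ spent in the pulse by a receding particle and shortens it for an infalling one.

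### C. Analysis for a different class of regular black holes

The argument for receding particles used only facts (a) and (b). It therefore applies unchanged to the family (3). There too, $\mathcal M$ decreases strictly with $g$ throughout the exterior, and so do $\mathcal R$ and $W$ on $r\ge4g$.

### D. Circular orbits

We now allow large $L$ and work to first order in the pulse amplitude. Consider the family (2), with $r>6M$ and $r\ge4g$. The second condition follows from the first for every Bardeen or Hayward black hole (Appendix A).

A circular orbit has $\Omega^2=f'/(2r)$ and $L^2=r^2\chi/(2-\chi)$. Since $r\chi'/\chi=1-n-\chi$,

$$\sigma\equiv\frac{d\ln r}{d\ln L}=\frac{2-\chi}{3-n-2\chi}.\tag{21}$$

Comparison with Schwarzschild, through (a) and (b), gives $0<n\le2$ and $0<\chi<1/2$. The denominator is thus positive, and the orbit is stable.

The function $\sigma$ increases with $n$, and $\partial\sigma/\partial\chi=(1+n)/(3-n-2\chi)^2>0$. Two consequences follow. First, $\sigma>2/(3-n)>2/3$. Second, $\sigma_1>\sigma_2$, because (a) and (b) order both $n$ and $\chi$.

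Write the Hamiltonian as $\mathcal H_0(z,L)+\mathcal H_1(z,L,\lambda)$, where $z=(r,p)$, $p=p_r$, and the time $\lambda$ is $u$ or $t$. The circular orbit $z_c(L)=(r_c,p_c)$ is a minimum of $\mathcal H_0$ with positive definite Hessian $B$. Differentiating $\nabla_z\mathcal H_0=0$ with respect to $L$ gives $\partial_L\nabla_z\mathcal H_0=-B\,dz_c/dL$. The linearised equations are therefore

$$\frac{d\,\delta r}{d\lambda}=(B\,\delta z)_p+\partial_p\mathcal H_1,\qquad \frac{d\,\delta p}{d\lambda}=-(B\,\delta z)_r-\partial_r\mathcal H_1,\qquad \frac{d\,\delta\phi}{d\lambda}=-\frac{dz_c}{dL}\cdot B\,\delta z+\partial_L\mathcal H_1 .$$

Eliminating $B\,\delta z$ gives

$$\frac{d}{d\lambda}\left[\delta\phi-\frac{dr_c}{dL}\,\delta p+\frac{dp_c}{dL}\,\delta r\right]=\frac{d}{dL}\,\mathcal H_1(z_c(L),L,\lambda).$$

For forcing that is integrable in time, $\delta z$ tends to a free epicyclic oscillation with zero mean. So $\delta\phi$ does not drift at this order, and oscillates about the permanent value

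$$\langle\delta\phi\rangle=\frac{d}{dL}\int_{-\infty}^{\infty}\mathcal H_1(z_c(L),L,\lambda)\,d\lambda .\tag{22}$$

For the model pulse, $\mathcal H=E=-(fp+N/p)/2$ with $p=-1/D$. On the orbit, $\mathcal H_1=L^2HD/(2r^3)=HL\Omega/(2r)$. Using $d\ln\Omega/d\ln r=-(1+n)/2$, we find

$$\langle\delta\phi\rangle=-\frac{\Omega}{4r}\,\big[(3+n)\sigma-2\big]\int_{-\infty}^{\infty}H\,du .\tag{23}$$

The bracket is positive because $\sigma>2/(3-n)$. Each of $\Omega$, $n$ and $\sigma$ is larger in the stronger background.

**Result 2.** For any integrable model pulse with integrable derivative and $\int H\,du\ne0$, the first-order memory of a circular orbit is (23). Its magnitude decreases strictly with $g$ and increases strictly with $b$ (for $g>0$).

For Schwarzschild and the sech-squared pulse, (23) becomes $-(A\Omega/wr)(4r-9M)/(r-6M)$. For small $g/r$ and $M/r$, Appendix A gives $n\simeq2-3(b+1)(g/r)^b$ and $f'\simeq(2M/r^2)[1-3(1+1/b)(g/r)^b]$. To leading order, then,

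$$\frac{\langle\delta\phi\rangle}{\langle\delta\phi\rangle_{g=0}}\simeq1-\frac{3(b+1)(3b+1)}{2b}\left(\frac gr\right)^b.\tag{24}$$

The deficit is $\frac{63}{4}g^2/r^2$ for Bardeen and $20\,g^3/r^3$ for Hayward.

### E. Axial gravitational waves

We first compare the static solutions. Equation (10) is equivalent to

$$Y(r)=r^{-l}+\mu^2\int_r^\infty\Gamma(r,\rho)\,\frac{1-f(\rho)}{\rho^2f(\rho)}\,Y(\rho)\,d\rho,\qquad \Gamma=\frac{\rho^{l+1}r^{-l}-r^{l+1}\rho^{-l}}{2l+1}.\tag{25}$$

For $\rho\ge r$ we have $0\le r^l\Gamma\rho^{-l}\le\rho/(2l+1)$. Also $(1-f)/(\rho f)$ is integrable at infinity, so the Volterra series converges for all $r>r_+$. Its terms are positive and increase with $(1-f)/f$. Moreover, $\Gamma(r,r)=0$ and $\partial_r\Gamma<0$. Fact (a) therefore gives, outside both horizons,

$$Y_1>Y_2>0,\qquad -Y_1'>-Y_2'>0 .\tag{26}$$

For odd $l$, the metric (6) is symmetric under reflection in the equator, and $P_l'(0)\neq0$. Equatorial geodesics have the Hamiltonian

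$$\mathcal H=L\omega_t+\sqrt{f\left[1+L^2/r^2+f(p+L\omega_r)^2\right]} .$$

On a circular orbit $p=0$, so $\mathcal H_1=L\omega_t$. The forcing terms are integrable in $t$ by Appendix B. Equation (22) gives $\langle\delta\phi\rangle=\bar\omega+\sigma r\,\partial_r\bar\omega$, and (11) turns this into

$$\langle\delta\phi\rangle=\frac{\mathcal S\,P_l'(0)}{r^2}\,\big[(2\sigma-1)\,Y-\sigma\,rY'\big].\tag{27}$$

Both terms in the bracket are positive, since $\sigma>2/3$. Both are larger in the stronger background, by (26) and $\sigma_1>\sigma_2$.

A second observable covers even $l$ and the region near the horizon. Hold a particle with $p_\phi=0$ at fixed $(r,\theta)$, using a force with no azimuthal component. It moves with $d\phi/dt=\omega_t$, so its net displacement is $\bar\omega$.

Both shifts are measured relative to a distant particle. They are unchanged by axisymmetric odd-parity gauge transformations that vanish before and after the pulse.

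**Result 3.** Let the same waveform, with $\mathcal S\ne0$, reach null infinity in each background. The following memories decrease strictly in magnitude with $g$, and increase strictly with $b$ (for $g>0$).

- The shift (27) of a circular geodesic in the family (2), for every odd $l\ge3$ and every $r>6M$ with $r\ge4g$.
- The shift (11) of a supported particle in either family, for every $l\ge2$ and $r>r_+$, wherever $P_l'(\cos\theta)\neq0$.

For Schwarzschild, a power series in (10) gives $Y=r^{-l}\,{}_2F_1(l-1,l+2;2l+2;2M/r)$, and $\sigma=2(r-3M)/(r-6M)$. In the regime of (24), the ratio of (27) to its Schwarzschild value is

$$1-\frac{6(b+1)(l+2)}{2l+3}\left(\frac gr\right)^b .$$

The waveform vanishes at early and late times, so the ordinary linear memory at null infinity is zero. The effect found here is controlled by $\int S\,du$, which is one of the higher moments of the news in the language of [6].

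## V. Geodesic deviation and displacement memory

### A. The memory tensor

The deviation equation can be solved for a pulse of any polarisation and angular pattern. Let $q_{AB}$ be the unit sphere metric, let $C_{AB}(u,\theta,\phi)$ be symmetric and trace-free, and take

$$ds^2=-f\,du^2-2\,du\,dr+\gamma_{AB}\,dx^Adx^B,\qquad \gamma_{AB}=r^2q_{AB}+rC_{AB}.\tag{28}$$

This includes (5). The curves (14) at fixed angles are still geodesics, and deviation vectors solve the geodesic equations linearised about them.

The pulse enters the $u$ and $r$ equations only through terms quadratic in $\dot x^A$. It therefore leaves $\xi^u$ and $\xi^r$ unchanged. The angular equation is $d(\gamma_{AB}\dot x^B)/d\tau=\frac12\partial_A\gamma_{BC}\,\dot x^B\dot x^C$. Its linearisation says that $J_A=\gamma_{AB}\,\dot\xi^B$ is constant.

In a frame orthonormal for $q_{AB}$, we have $C^2=|C|^2\mathbb 1$, where $|C|^2=\frac12C_{AB}C^{AB}$. Assume $|C|<r$. Then $\gamma^{-1}=(r\mathbb 1-C)/[r(r^2-|C|^2)]$, and

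$$\delta\xi^A=\mathsf M^{AB}J_B,\qquad \mathsf M=\int_{u_i}^{u_f}\frac{|C|^2\,\mathbb 1-rC}{r^2\,(r^2-|C|^2)}\,D\,du .\tag{29}$$

This is the counterpart of the integral of the inverse transverse metric that governs plane waves [5]. For the metric (5), its $\phi\phi$ component is $\mathcal M$, in agreement with Section IV.

The trace of the integrand is $2|C|^2D/[r^2(r^2-|C|^2)]$. It is non-negative, and at fixed $D$ it decreases with $r$. The comparison leading to (20) thus applies to it.

**Result 4.** Equation (29) is exact. Every pulse that is nonzero somewhere along the geodesic has $\mathrm{tr}\,\mathsf M>0$, whatever its sign or polarisation. For receding particles, $\mathrm{tr}\,\mathsf M$ is strictly larger in the stronger background.

The effect is proportional to the relative angular momentum $J_A$, and is independent of the initial angular separation. In the terminology of [4, 6], it is a strong-field form of the subleading displacement memory.

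### B. Recovering the metric

Let $f$ now be any smooth function with $f(r_+)=0$ and $0<f<1$ for $r>r_+$. Fix a radial geodesic that falls in with $E>1$. By (14), $dr/du$ is bounded and is $O(r-r_+)$ near the horizon. So $r(u)$ sweeps out the whole exterior as $u$ runs over the real line.

Use the sech-squared pulse with $|A|<r_+$, and extend (16) to all $u$. Equation (12) gives

$$\mathcal M(A,u_0)=\sum_{j\ge1}A^j\mathcal M_j(u_0),\qquad \mathcal M_j(u_0)=\int K_j(u)\,\mathrm{sech}^{2j}[w(u-u_0)]\,du,\qquad K_j=\frac{D}{r^{j+2}} .\tag{30}$$

Each $K_j$ is continuous. It is also integrable, because $\int K_j\,du=\int_{r_+}^\infty dr/(|v|\,r^{j+2})$ and $|v|\ge\sqrt{E^2-1}$. Taking Fourier transforms in $u_0$,

$$\hat{\mathcal M}_1=\frac{\pi k}{w^2\sinh(\pi k/2w)}\,\hat K_1,\qquad \hat{\mathcal M}_2=\frac{4w^2+k^2}{6w^2}\,\frac{\pi k}{w^2\sinh(\pi k/2w)}\,\hat K_2 .\tag{31}$$

Neither multiplier has a real zero, so the memory determines $K_1$ and $K_2$. These give $r=K_1/K_2$ and $D=r^3K_1$. Finally, (13) with $L=0$ reads $f=D^2-2\,dr/du$. Therefore

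$$r(u)=\frac{K_1}{K_2},\qquad f(r(u))=\frac{K_1^8}{K_2^6}-2\,\frac{d}{du}\frac{K_1}{K_2}.\tag{32}$$

**Result 5.** The terms of order $A$ and $A^2$ in the memory, as functions of the arrival time $u_0$, determine $f$ on all of $r>r_+$. Neither the mass, the particle's energy nor its position needs to be known.

- There is an analogue for axial waves. The radial profile (11) gives $Y$ up to a constant, and (10) then gives $f=\mu^2Y/(r^2Y''-2Y)$.
- The functions (2) and (3) are analytic for $r>0$. Memory therefore distinguishes any two different black holes in these families.
- Changing $f$ only in $r<r_+$ changes none of our formulas. Memory can establish that the centre is regular only under an assumption, such as analyticity, that ties the interior to the exterior.

The multipliers in (31) decay exponentially. Equation (32) is thus a uniqueness statement for exact data, and its use with noisy data would require regularisation.

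## VI. Conclusion

Our findings are the following.

1. **The memory effect.** For nearly radial geodesics, Eqs. (16), (18) and (29) give the memory at all orders in the pulse amplitude. For circular orbits, Eqs. (23) and (27) give it at first order, the latter for solutions of the linearised Einstein equations.

2. **Dependence on the parameters.** For receding particles and circular orbits, in the stated ranges, the memory decreases with $g$ and increases with $b$. The trends observed in [12] thus hold for whole classes of pulses and for true gravitational waves. They are not universal, since infall can reverse them.

3. **Comparison of geometries.** The memory determines the exterior metric function, without restriction to a parametrised family. It carries no independent information about the interior.

Some problems remain open. Our solutions of the field equations are axisymmetric and of odd parity, and they use the fluid closure of Section II B. Even-parity waves need a more detailed matter model, and a source in nonlinear electrodynamics would couple the wave to electromagnetic modes. We have also not treated large amplitude and large angular momentum together, or rotating backgrounds.

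## Appendix A: Monotonicity of the backgrounds

Let $s=g^b/(r^b+g^b)$ and $\beta=bs(1-s)$, with $b=2$ for the family (3). Then $rs'=-\beta$ and $r\beta'=-b\beta(1-2s)$. Direct differentiation gives

$$\text{family (2):}\qquad f'=\frac{2m(1-3s)}{r^2},\qquad n=2-3s-\frac{3\beta}{1-3s},$$

$$\text{family (3):}\qquad f'=\frac{2b_0^2(1-s)^2(1-2s)}{r^3},\qquad n=3-4s-\frac{2\beta}{1-2s},$$

and in both cases $\mathcal T=nf'/r$.

*Fact (a).* For $g>0$, $f'$ changes sign once, at the minimum of $f$, so it is positive outside the outer horizon. For $g=0$ it is positive everywhere. In both families $1-f$ is positive and decreases with $g$. In the family (2), $m=Mr^3(r^b+g^b)^{-3/b}$ increases with $b$ for $g>0$, because the $\ell^b$ norm of $(r,g)$ decreases.

Evaluating (2) at its minimum, $s=1/3$, shows that a horizon exists exactly when $g\le2M(4/27)^{1/b}$. For $b=2$ and $b=3$ this implies $4g<6M$.

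*Fact (b).* For $r\ge4g$ and $b\ge2$,

$$s\le\tfrac1{17},\qquad \beta\le b\,4^{-b}\le\tfrac18,\qquad b\beta\le b^24^{-b}\le\tfrac14 .$$

These bounds give $n>1$ in both families. Both $s$ and $\beta$ increase with $g$. For $g>0$ both decrease with $b$: this is clear for $s$, and

$$\partial_b\ln\beta=\frac1b-(1-2s)\ln\frac rg\le\frac12-\frac{15}{17}\ln4<0 .$$

The displayed formulas now show that $f'$, $n$ and $\mathcal T$ are positive, decrease with $g$ and, in the family (2), increase with $b$.

It remains to show that $\mathcal T'<0$. We have $r\mathcal T'/\mathcal T=rn'/n-(1+n)$. For the two families respectively,

$$rn'=3\beta+\frac{3b\beta(1-2s)}{1-3s}+\frac{9\beta^2}{(1-3s)^2},\qquad rn'=8\beta+\frac{4\beta^2}{(1-2s)^2}.$$

The bounds above give $rn'<2<n(1+n)$ in each case, so $\mathcal T'<0$.

## Appendix B: The outgoing axial wave and its time integral

Write $x=r_*$ and $\mathcal La=(fa')'-Ua$. In both families, $f=1+O(1/r)$ and $U=l(l+1)/r^2+O(r^{-3})$, with corresponding estimates for all derivatives. We begin with a finite progressing wave expansion [21]. Define

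$$a_0=1,\qquad a_{k+1}(r)=-\frac12\int_r^\infty\mathcal La_k\,d\rho,\qquad \Psi_0=\sum_{k=0}^{l}a_k(r)\,S^{(l-k)}(t-x).$$

By induction, $a_k=c_kr^{-k}+O(r^{-k-1})$, where $c_0=1$ and $c_{k+1}=(l-k)(l+k+1)c_k/[2(k+1)]$. Thus $c_l=(2l-1)!!$. The leading term of $\mathcal La_l$ cancels, so $\mathcal La_l=O(r^{-l-3})$.

Since $2a_{k+1}'=\mathcal La_k$, the sum telescopes:

$$(\partial_x^2-\partial_t^2-fU)\,\Psi_0=f\,(\mathcal La_l)\,S(t-x).$$

Hence $\Psi=\Psi_0+Z$ solves (9) if

$$Z(t,x)=\frac12\int_x^\infty dy\int_{t-(y-x)}^{t+(y-x)}F(t',y)\,dt',\qquad F=fUZ-f\,(\mathcal La_l)\,S .\tag{B1}$$

Let $\|\cdot\|$ be the sum of the $L^1(dt)$ norms of a function and any fixed number of its time derivatives. The right side of (B1) has norm at most $\int_x^\infty(y-x)\|F\|(y)\,dy$. We also have

$$\int_x^\infty(y-x)\,y^{-l-3}\,dy=\frac{x^{-l-1}}{(l+1)(l+2)},\qquad x^2fU\to l(l+1).$$

In the norm $\sup_{x\ge x_0}x^{l+1}\|Z\|$, the source in (B1) is therefore finite. The map has a Lipschitz bound that tends to $l/(l+2)<1$ as $x_0\to\infty$, so it is a contraction for large $x_0$. On any bounded interval to the left of $x_0$, ordinary Volterra iteration continues the solution.

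We obtain a solution on all of $r>r_+$, with

$$\|Z\|=O(x^{-l-1}),\qquad \|\partial_xZ\|=O(x^{-l-2}).$$

The second estimate follows by differentiating (B1). Higher $x$ derivatives are controlled by (9). So $\Psi$ and its derivatives are integrable in $t$ at each radius, and vanish as $t\to\pm\infty$.

Since $\sup_t|Z|\le\int|\partial_tZ|\,dt\to0$ as $x\to\infty$, the solution tends to $S^{(l)}(u)$ at future null infinity and to zero at past null infinity. It is the required outgoing wave.

Now integrate over $t$. Only the term $k=l$ of $\Psi_0$ survives, so $\bar\Psi\equiv\int\Psi\,dt=a_l\int S\,du+O(r^{-l-1})$. With the estimate on $\partial_xZ$, this gives

$$\bar k\equiv\int k_t\,dt=f\,(r\bar\Psi)'=-\mathcal S\,r^{-l}+O(r^{-l-1}).$$

The time integral of (9) is $r^4(\bar k/r^2)'=\mu^2r\bar\Psi$. Differentiating once more gives $r^2\bar k''-2\bar k=\mu^2\bar k/f$, which is (10). Its decaying solution is unique up to scale, because the other solution grows as $r^{l+1}$. Therefore $\bar k=-\mathcal S\,Y$, which proves (11).
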